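# Realizing Galois representations in hyperelliptic Jacobians: a short proof modulo 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suresh proved that, over a Hilbertian field of characteristic not 2, the standard representation attached to an étale algebra of degree at most $4g+6$ occurs in the points of infinitely many hyperelliptic Jacobians of dimension $g$. These Jacobians are absolutely simple, except possibly when $g=2$ in characteristic 3. We give a short proof by a parity argument in the Picard group. It does not use the theorems of Shioda, Néron and Zarhin on which the original proof rests. It also removes the exceptional case and weakens the hypothesis on the field.

## 1. Introduction

For a field $K$, let $K^s$ be a separable closure, $\bar K$ an algebraic closure, and $G_K=\operatorname{Gal}(K^s/K)$. An abelian variety $J/K$ *realizes* a rational representation $V$ of $G_K$ if $V$ embeds in $J(K^s)\otimes\mathbf Q$. For abelian varieties, $\operatorname{Hom}$ and $\operatorname{End}$ are always taken over the algebraic closure.

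For a finite étale $K$-algebra $\Omega$, put $\Sigma_\Omega=\operatorname{Hom}_K(\Omega,K^s)$. Let $V(\Omega)$ be the subspace of the permutation representation $\mathbf Q[\Sigma_\Omega]$ where the coordinates sum to zero.

**Theorem 1.** *Let $K$ be a field of characteristic not 2 which is Hilbertian or, more generally, not algebraic over a finite field. Let $g\ge1$, and let $\Omega$ be an étale $K$-algebra of degree at most $4g+6$. Then there are infinitely many hyperelliptic curves over $K$ of genus $g$ whose Jacobians $J$*

1. *realize $V(\Omega)$;*
2. *have $\operatorname{End}J=\mathbf Z$, and so are absolutely simple;*
3. *are pairwise non-isogenous over $\bar K$.*

Here "hyperelliptic" means a double cover of $\mathbf P^1_K$. If $\deg\Omega\le10$, the case $g=1$ gives elliptic curves that realize $V(\Omega)$ and have distinct $j$-invariants.

**Corollary.** *For such $K$, every continuous representation $G_K\to \mathrm{GL}_r(\mathbf Q)$ is realized, for each sufficiently large $g$, by infinitely many absolutely simple abelian varieties of dimension $g$ that are pairwise non-isogenous over $\bar K$.*

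Indeed, if the representation factors through the finite group $\operatorname{Gal}(L/K)$, it embeds in the sum of $r$ copies of the regular representation. That sum is $V(L^r\times K)$.

### Previous results

The best previous result is due to Suresh [Su, Theorems 1.5 and 1.1]. He proves Theorem 1 and the Corollary for Hilbertian $K$, with two differences. In place of (2) he obtains absolute simplicity when $(g,\operatorname{char}K)\ne(2,3)$. In place of (3) he obtains curves that are pairwise non-isomorphic over $K^s$.

Earlier, Rohrlich [Ro] and Matsuno [Ma] treated $g=1$ and degree at most 9 over number fields. Shioda and Terasoma [ST] treated $K=\mathbf Q$ and $\Omega=\mathbf Q^{4g+6}$.

Suresh's is the only proof of the general theorem that I know. It starts from Shioda's theorem [Sh] on the independence of certain points on a generic curve, and twists that curve by a Galois cocycle. It then applies Néron's specialization theorem, which requires a Mordell–Weil group over a function field to be finitely generated. For simplicity of the Jacobians, it computes a Galois group by comparing branch loci and invokes Zarhin's theorem [Za].

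### What is new

We use the same curves, which are due to Mestre [Me], Shioda [Sh] and Liu–Lorenzini [LL]. The proof is new, and it has three ingredients.

- **Independence comes from parity.** By symmetry, any relation modulo 2 among the $4g+6$ marked points forces their sum to be divisible by 2. But the sum is an odd multiple of the hyperelliptic class, which has no rational half.
- **Simplicity comes from one node.** A nodal degeneration gives a unipotent element acting on $J[8]$. Its conjugates force every endomorphism to be a scalar modulo 2.
- **Specialization is immediate.** Both arguments involve only finitely many finite covers of the parameter space, so the definition of a Hilbertian field suffices.

The proof occupies §§3–5 and uses only the general facts in §2. Section 6 is not needed for Theorem 1. It recovers Suresh's remaining realization theorem by the same method.

Several ideas are borrowed. The use of symmetry for these curves is Shioda's. Applying Hilbert irreducibility to division points is Néron's idea, and studying $\operatorname{End}J$ through $J[2]$ is Zarhin's. Hall [Ha] combines a symmetric Galois group with nodal reduction, and our use of Minkowski's lemma follows Silverberg [Si]. Misme [Mi] obtains rank at least one from the absence of rational 2-torsion and of rational halves of the canonical class, which is close in spirit to our parity argument.

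## 2. Standard facts

All fields have characteristic not 2. For a smooth projective curve $X/k$ with Jacobian $J$, write $\operatorname{Pic}(k)=\operatorname{Pic}(X_{k^s})^{G_k}$. Its degree-zero part is $J(k)$.

**(F1) Two-torsion** [PS, §6]. Let $X$ be $y^2=f(x)$, with $f$ separable of degree $2g+2$. Let $H$ be the class of the polar divisor of $x$. For a set $T$ of roots of $f$, put
$$w_T=\sum_{\theta\in T}[(\theta,0)]-\lfloor |T|/2\rfloor H.$$
The $w_T$ with $|T|$ even are the points of $J[2]$, and addition corresponds to symmetric difference. Translating by one $[(\theta,0)]$ shows that the $w_T$ with $|T|$ odd are the solutions of $2w=H$. In both cases, $w_T=w_{T'}$ exactly when $T'$ is $T$ or its complement.

**(F2) Homomorphisms** [Mu, §19], [Co, Theorem 3.19]. For abelian varieties $A,B$ over $k$, the group $\operatorname{Hom}(A,B)$ is free of finite rank and is unchanged by extending $k$. Its elements are defined over a finite separable extension of $k$. A homomorphism that kills $A[2^e]$ is divisible by $2^e$.

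**(F3) Minkowski's lemma.** An element of finite order in $\mathrm{GL}_r(\mathbf Z)$ that is congruent to the identity modulo 4 is the identity.

**(F4) One node.** Let $\kappa$ be algebraically closed, and let $f\in\kappa[[t]][x]$ be separable of degree $2g+2$ over $\kappa((t))$. Suppose $f \bmod t$ has one double root and $2g$ simple roots. Let $J$ be the Jacobian of $y^2=f(x)$. Then every $\sigma\in G_{\kappa((t))}$ satisfies $(\sigma-1)^2=0$ on $J[8]$.

We recall the classical argument, due to Igusa. The special fibre of the curve is integral with one node. So the relative $\operatorname{Pic}^0$ is smooth and separated, and its special fibre is an extension of an abelian variety of dimension $g-1$ by $\mathbf G_m$ [BLR, 9.3/1 and 9.2/8]. By Hensel's lemma, the 8-torsion $(\mathbf Z/8)^{2g-1}$ of that fibre lifts to a subgroup of $J[8]$ fixed pointwise by $\sigma$. On the quotient $\mathbf Z/8$, the element $\sigma$ acts by its determinant, which is 1 by the Weil pairing.

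**(F5) Hilbertian fields.** Let $K$ be Hilbertian, let $U\subset\mathbf A^n_K$ be open and nonempty, and let $Y\to U$ be a connected finite étale cover. Then the fibre $Y_a$ is connected for some $a\in U(K)$.

This is one form of the definition. In terms of thin sets, take a Galois closure $Y'\to U$ and choose $a$ outside the images of $(Y'/\Delta)(K)$ for all proper subgroups $\Delta$ of its group. Infinite finitely generated fields are Hilbertian [FJ, Theorem 13.4.2].

## 3. The curves and a criterion

Put $d=2g+2$ and $n=2d+2=4g+6$. Given $u_1,\dots,u_n$ in a field $k$, write
$$m(x):=\prod_{i=1}^n(x-u_i)=h(x)^2-\ell(x),\qquad h\text{ monic of degree }d+1,\quad \deg\ell\le d. \tag{1}$$
Comparing the coefficients of $x^{n-1},\dots,x^{d+1}$ determines the coefficients of $h$ one at a time, dividing only by 2. Thus the coefficients of $h$ and $\ell$ are polynomials in those of $m$, and conversely.

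Suppose the $u_i$ are distinct and $\ell$ is separable of degree $d$. The smooth projective curve
$$X:\ y^2=\ell(x)$$
has genus $g$ and contains the points $P_i=(u_i,h(u_i))$. The function $y-h(x)$ has a pole of order $d+1$ at each of the two points at infinity, and no other poles. Its $n$ zeros are therefore the $P_i$. Identifying points with their classes, we get
$$P_1+\dots+P_n=(2g+3)H\quad\text{in }\operatorname{Pic}(k). \tag{2}$$

Let $J$ be the Jacobian of $X$. Consider two conditions.

> **(A)** Every transposition of the roots of $\ell$ is induced by some $\sigma\in G_k$ with $(\sigma-1)^2=0$ on $J[8]$.
>
> **(B)** For every nonempty $S\subset\{1,\dots,n\}$, we have $\sum_{i\in S}P_i\notin2\operatorname{Pic}(k)$.

**Lemma 2.** *Assume (A). Then:*

- *(a) $J(k)[2]=0$ and $H\notin2\operatorname{Pic}(k)$;*
- *(b) $\operatorname{End}J=\mathbf Z$;*
- *(c) if (B) also holds, then $P_1,\dots,P_n$ are $\mathbf Z$-linearly independent in $\operatorname{Pic}(k)$.*

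*Proof.* (a) The group $G_k$ induces every permutation of the $d\ge4$ roots. So a nonempty proper set $T$ of roots has more than two conjugates, and $w_T$ is not $G_k$-invariant. Both claims follow from (F1).

(b) Let $\sigma$ be as in (A), acting on $J[8]$ as $1+N$ with $N^2=0$. Then $\sigma^4$ acts on $J[8]$ as $1+4N$, so it is trivial on $J[4]$. By (F2), it acts on $\operatorname{End}J$ with finite order and trivially modulo 4. By (F3), it acts trivially.

Hence every $\phi\in\operatorname{End}J$ commutes with $4N$ on $J[8]$. Equivalently, $\phi$ commutes with $N$, and so with $\sigma$, on $4J[8]=J[2]$. Thus $\phi|_{J[2]}$ commutes with all permutations of the roots.

If $\tau$ is the transposition of a pair $T$ of roots, then $(\tau-1)J[2]=\{0,w_T\}$. So $\phi(w_T)=c\,w_T$ with $c\in\{0,1\}$. All pairs are conjugate, so $c$ does not depend on $T$. These $w_T$ span $J[2]$, so $\phi-c\in2\operatorname{End}J$. Therefore $\operatorname{End}J/2\operatorname{End}J$ has order 2, and $\operatorname{End}J=\mathbf Z$.

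(c) Suppose $\sum c_iP_i=0$ with the $c_i$ not all zero. By (a), $\operatorname{Pic}(k)$ has no 2-torsion, so we may halve the relation until some $c_i$ is odd. This contradicts (B). ∎

## 4. The generic curve

**Lemma 3.** *If $u_1,\dots,u_n$ are algebraically independent over a field $L$, then (A) and (B) hold over $F=L(u_1,\dots,u_n)$.*

*Proof.* Let $M\subset F$ be the field generated over $L$ by the coefficients of $m$, so that $\operatorname{Gal}(F/M)=S_n$. The coefficients of $\ell$ and the non-leading coefficients of $h$ also generate $M$. There are $n$ of them, so they are algebraically independent. Hence $\ell$ is separable of degree $d$, its Galois group over $M$ is $S_d$, and $X$ is defined over $M$.

*Proof of (A).* The subgroup $G_F$ is normal in $G_M$. So it suffices to find a suitable $\sigma\in G_F$ for one transposition, since its $G_M$-conjugates serve for all the others.

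Take an element $b$, a polynomial $q(x)$ of degree $d-2$, and a monic polynomial $\eta(x)$ of degree $d+1$, where $b$ and all free coefficients are new indeterminates. Let $\kappa$ be an algebraic closure of the field $\kappa_0$ they generate over $L$. Substitute
$$h\mapsto\eta,\qquad \ell\mapsto\big((x-b)^2-t\big)\,q(x).$$
Every polynomial of degree $d$ over $\bar L$ is a specialization of the second expression, so its coefficients are algebraically independent. The substitution therefore embeds $M$ in $\kappa((t))$.

Modulo $t$, the polynomial $m$ becomes
$$\bar m=\eta^2-(x-b)^2q.$$
As a polynomial in the constant term $q_0$ of $q$, this is linear. Its two coefficients are coprime because $\eta(b)\ne0$. By Gauss's lemma, $\bar m$ is irreducible in $\kappa_0[x]$. Its derivative in $x$ is nonzero, since $q_0$ appears there with coefficient $-2(x-b)$. So $\bar m$ is separable.

By Hensel's lemma, $m$ splits over $\kappa((t))$, and the embedding extends to $F$. Choose $\sigma\in G_{\kappa((t))}$ with $\sigma\sqrt t=-\sqrt t$. It swaps the roots $b\pm\sqrt t$ of $\ell$ and fixes the others, which lie in $\kappa$. By (F4), $(\sigma-1)^2=0$ on $J[8]$. The restriction of $\sigma$ to $F^s$ is the required element.

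*Proof of (B).* The group $S_n=G_M/G_F$ acts on $\operatorname{Pic}(F)$ and permutes the $P_i$ as it permutes the $u_i$. So the kernel $R$ of
$$\mathbf F_2^n\longrightarrow\operatorname{Pic}(F)/2\operatorname{Pic}(F),\qquad e_i\longmapsto P_i,$$
is stable under $S_n$. We must show that $R=0$.

By (2), the vector $\mathbf 1=e_1+\dots+e_n$ maps to the class of $H$. This class is nonzero by Lemma 2(a), so $\mathbf 1\notin R$.

Any nonzero $c\in R$ therefore has $c_i\ne c_j$ for some $i,j$. Then $R$ contains $c+(i\,j)c=e_i+e_j$. By symmetry it contains $e_1+e_2,\ e_3+e_4,\ \dots,\ e_{n-1}+e_n$. As $n$ is even, these sum to $\mathbf 1$, a contradiction. ∎

## 5. Proof of Theorem 1

Since $V(\Omega)\subset V(\Omega\times K)$, we may assume that $\Omega$ has degree $n=4g+6$. Suppose first that $K$ is Hilbertian. Let $L/K$ be any finite Galois extension that splits $\Omega$.

**The family.** Write $\Sigma_\Omega=\{\varepsilon_1,\dots,\varepsilon_n\}$, and let $\omega_1,\dots,\omega_n$ be a $K$-basis of $\Omega$. For indeterminates $z_1,\dots,z_n$, put
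$$u_i=\sum_j\varepsilon_i(\omega_j)z_j.$$
The matrix $(\varepsilon_i(\omega_j))$ is invertible because $\Omega$ is étale. So the $u_i$ are algebraically independent over $L$, and Lemma 3 applies to $F=L(u)=L(z)$.

The group $G_K$ permutes the $u_i$, so $m,h,\ell$ have coefficients in $K[z]$. Let $U\subset\mathbf A^n_K$ be the nonempty open set where $m$ and $\ell$ are separable and $\deg\ell=d$. Over $U$, the curves $y^2=\ell(x)$ form a smooth projective family. Their Jacobians form an abelian scheme $\mathcal J$ [BLR, 9.4/4]. The $P_i$ are sections over $U_L$.

**Specialization.** Condition (B) is automatic for $|S|$ odd, by degree. For $|S|$ even, it says that $D_S=\sum_{i\in S}(P_i-P_1)$ has no half in $J(k)$. Thus (A) and (B) concern only the Galois action on the fibres of finitely many finite étale covers of $U_L$:
$$\{\ell=0\},\qquad \mathcal J[8],\qquad [2]^{-1}(D_S)\subset\mathcal J_{U_L}.$$

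Choose a connected finite étale Galois cover $Y\to U_L$, with group $\Gamma$, that splits them all. Apply (F5) to the composite $Y\to U$. We obtain $a\in U(K)$ such that $Y_a$ is connected.

Now $Y_a$ is also the fibre of $Y\to U_L$ over the $L$-point $a$. So $G_L$ surjects onto $\Gamma$ at $a$, just as $G_F$ does at the generic point. For each of our covers, the geometric fibres at these two points are the same $\Gamma$-set, namely the set of sections over $Y$. For $\mathcal J[8]$ they are the same $\Gamma$-module. Hence (A) and (B) pass from the generic curve over $F$ to the fibre $X_a$ over $L$.

**Properties (1) and (2).** Let $J/K$ be the Jacobian of $X_a$. By Lemma 2, $\operatorname{End}J=\mathbf Z$, the group $J(L)[2]$ is zero, and the $P_i$ are independent. Put $\alpha=\sum a_j\omega_j\in\Omega$. Then
$$P_i=\big(\varepsilon_i(\alpha),\,h_a(\varepsilon_i(\alpha))\big)\qquad\text{with }h_a\in K[x].$$
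So $G_K$ permutes the $P_i$ as it permutes the $\varepsilon_i$. The assignment $\varepsilon_i\mapsto P_i$ therefore induces an equivariant injection $V(\Omega)\to J(K^s)\otimes\mathbf Q$.

**Property (3).** Suppose $J_1,\dots,J_r$ have been constructed. Repeat the construction with $L$ so large that all points of all the $J_i[2]$ are $L$-rational. Call the result $J$.

Suppose $J$ is isogenous to $J_i$ over $\bar K$. Since $\operatorname{End}J=\mathbf Z$, we have $\operatorname{Hom}(J_i,J)=\mathbf Z\phi$ for some $\phi\neq0$. Each element of $G_L$ sends $\phi$ to $\pm\phi$, so $\phi$ is $G_L$-equivariant on 2-torsion. Thus $\phi(J_i[2])\subset J(L)[2]=0$. By (F2), the generator $\phi$ is divisible by 2, which is impossible. Induction on $r$ gives infinitely many curves.

**General $K$.** If $K$ is not algebraic over a finite field, it has an infinite finitely generated subfield $K_0$ containing the structure constants of $\Omega$. Then $\Omega=\Omega_0\otimes_{K_0}K$ with $\Omega_0$ étale, and $K_0$ is Hilbertian. Construct the curves for $\Omega_0/K_0$ and extend scalars to $K$.

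Property (1) persists because $V(\Omega)$ is the pullback of $V(\Omega_0)$ along $G_K\to G_{K_0}$ and $J(K_0^s)\subset J(K^s)$. Properties (2) and (3) persist by (F2). ∎

Algebraic extensions of finite fields must be excluded. Over them every point of $J(K^s)$ is torsion, so no nonzero representation is realized.

## 6. Supplement: quadratic extensions

Let $\Omega'$ be an étale $\Omega$-algebra of rank 2. Let $V(\Omega'/\Omega)$ be the kernel of the restriction map $\mathbf Q[\Sigma_{\Omega'}]\to\mathbf Q[\Sigma_\Omega]$, so that $V(\Omega')\cong V(\Omega)\oplus V(\Omega'/\Omega)$. The following result contains [Su, Theorem 1.10].

**Theorem 4.** *If $\deg\Omega\le4g+4$, then Theorem 1 holds with $V(\Omega'/\Omega)$ in place of $V(\Omega)$.*

*Proof.* Now put $d=2g+1$ and $n=2d+2=4g+4$. As before, we may assume that $K$ is Hilbertian. After adding factors $K$ to $\Omega$ and $K^2$ to $\Omega'$, we may also assume that $\deg\Omega=n$. Write $\Omega'=\Omega[s]/(s^2-\delta)$ with $\delta\in\Omega^\times$, and let $L/K$ be a finite Galois extension that splits $\Omega'$. Put
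$$v_i=\sqrt{\varepsilon_i(\delta)}\,\sum_j\varepsilon_i(\omega_j)z_j,\qquad u_i=v_i^2.$$
Define $m,h,\ell\in K[z][x]$ by (1), and define $M$ as in §4. Then $F=L(z)=L(v)$ is the splitting field of $m(x^2)$ over $M$.

Take the genus $g$ curve $y^2=x\ell(x)$, with Jacobian $J$, and put
$$Q_i=[(u_i,v_ih(u_i))-(0,0)]\in J(F).$$
The automorphism of $F/M$ that changes the sign of $v_i$ alone negates $Q_i$ and fixes the other $Q_j$.

*Condition (A).* The proof in Lemma 3 applies, with (F4) used for $x\ell(x)$. We need only note that the irreducible polynomial $\bar m$ has nonzero constant term, so $\bar m(x^2)$ is separable too.

By (F1), the points of $J[2]$ now correspond bijectively to the even sets of roots of $\ell$. As $d$ is odd, (A) again gives $J(k)[2]=0$. The proof that it gives $\operatorname{End}J=\mathbf Z$ is unchanged.

*No $Q_i$ lies in $2J(F)$.* A half of $Q_i$ in $J(F)$ would be unique, and hence defined over $M(v_i)$. Let $E$ be an algebraic closure of the field generated over $L$ by the coefficients of $\ell$, and put $k=E\cdot M(v_i)$. Write $h_j$ for the coefficient of $x^j$ in $h$. Since $h(v_i^2)^2=\ell(v_i^2)$, we have
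$$k=k_0\Big(\sqrt{\ell(v_i^2)}\Big),\qquad k_0=E(v_i,h_1,\dots,h_d).$$
The $d+1$ generators of $k_0$ are algebraically independent over $E$, because $k/E$ has transcendence degree $d+1$.

Let $\theta,\theta'$ be distinct roots of $\ell$. The divisor of $(x-\theta)/(x-\theta')$ is twice a $k$-rational divisor, and the curve has a rational point. By Weil reciprocity, evaluating this function on divisors gives a homomorphism $J(k)\to k^\times/k^{\times2}$. It sends $Q_i$ to the class of $p=(v_i^2-\theta)(v_i^2-\theta')$.

The polynomial $\ell(v_i^2)$ is squarefree of degree $2d\ge6$ in $v_i$. So neither $p$ nor $p\,\ell(v_i^2)$ is a square in $k_0$, and $p$ is not a square in $k$. This proves the claim.

*A substitute for (B).* Suppose $\sum c_jQ_j\in4J(F)$. Subtracting its image under the $i$-th sign change gives $2c_iQ_i\in4J(F)$. Since $J(F)[2]=0$, we get $c_iQ_i\in2J(F)$, so $c_i$ is even. Thus the following holds for $k=F$.

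> **(B′)** If $\sum c_jQ_j\in4J(k)$, then all $c_j$ are even.

*Conclusion.* Condition (B′) concerns only the finitely many covers $[4]^{-1}(\sum c_jQ_j)$ with $0\le c_j<4$. Specialize as in §5, over the open set where $x\ell(x)$ is separable of degree $2g+2$. We find $a\in K^n$ at which (A) and (B′) hold over $L$. The $Q_i$ are then independent, by the halving argument of Lemma 2(c).

Put $\alpha=\sum a_j\omega_j$, and send $\varepsilon'\in\Sigma_{\Omega'}$ to
$$[(\gamma^2,\gamma h_a(\gamma^2))-(0,0)],\qquad \gamma=\varepsilon'(s\alpha).$$
This map is $G_K$-equivariant and takes the two extensions of $\varepsilon_i$ to $Q_i$ and $-Q_i$. It therefore embeds $V(\Omega'/\Omega)$ in $J(K^s)\otimes\mathbf Q$. Enlarging $L$ as in §5 gives infinitely many isogeny classes. ∎
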